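# The ³He A→B Transition in a Tube: Growth Rate without Wall Parameters

Claude

*Autonomous unpublished manuscript*

PACS. 67.50F – Superfluid phase
PACS. 68.10J – Kinetics

**Abstract**. – The velocity of the ³He A–B interface in a cylinder is calculated for arbitrary radius $R$ and arbitrary ratio to the second-sound velocity $c_2$, with no parameter describing the wall. A drag on the contact line, so far regarded as the only source of an $R$-dependence, is shown to be ineffective, because the surface tension cannot transmit it. A thermal $R$-dependence exists instead, and is obtained from an exact solution of the linearized two-fluid equations with no-slip walls. For slow interfaces it gives a $1/R$ term with a calculated coefficient. At $c_2$ it is resonant, growing first as $R$ and then as $R^{2/3}$, and it can make the velocity multivalued.

**Introduction**. – The dynamics of the A→B transition in an unbounded liquid rests on two bodies of work. Microscopic theory gives the friction that quasiparticles exert on the interface [1]. Hydrodynamic theory gives the temperature and counterflow around it, for interface velocities $u\ll c_2$ and $u\gg c_2$ [2,3]. Experiments, however, are done in tubes, and the reported velocity depends on the tube [4].

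The theory of this dependence, which to our knowledge has not been superseded, is due to Kostädt and Liu [5]. It has three ingredients: (i) The interface is flat. (ii) The walls act on the normal fluid through the Poiseuille friction $8\eta v_n/R^2$, which limits the range of second sound but leaves $u$ independent of $R$ in the two limits considered. (iii) A drag on the contact line is therefore postulated, which sustains a pressure jump

$$\Delta p=\Gamma\rho u/R \tag{1}$$

and adds a term $\sim\Gamma/R$ to the growth resistance. The coefficient $\Gamma$ is left to experiment. Below, we remove the assumptions (i) and (ii) and the restriction to the two limits. The conclusion (iii) then changes in two ways.

First, the drag is insufficient. A force on the rim reaches the rest of the interface only through the surface tension $\alpha$. Let $\gamma$ be the friction coefficient per unit area, and $r_c\equiv2\alpha/(\gamma u)$. If the driving force is uniform, and would move a free interface with velocity $V$, then for any law of contact-line friction

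$$\frac{V-u}{V}\le\frac{j_0^2}{2}\,\frac{r_c^2}{R^2},\qquad j_0=2.405. \tag{2}$$

Since $r_c$ is a few microns, the right side is about $10^{-5}$ in a millimetre tube. The interface bends near the wall and its interior moves on.

Second, the drag is unnecessary, since the walls control how fast the latent heat leaves the interface. Denote by $F=-\rho\Delta\mu$ and $L=-\rho\Delta\sigma$ the free energy and the entropy released per unit volume at the initial temperature $T_i$. ($\Delta$: B minus A; $\mu$, $\sigma$: chemical potential and entropy per unit mass.) With $s=\rho\sigma$ and $C=\rho\,\partial_T\sigma$, the growth law is

$$\gamma u=F-\frac{L^2}{C}\,\min_{r\le R}\Phi(r;u,R). \tag{3}$$

Here $(L/C)\Phi$ is the temperature rise on the interface at distance $r$ from the axis. It is given by Eqs. (13) and (14) for all $u$ and $R$, in terms of bulk coefficients alone. The strength of the thermal feedback is $g\equiv L^2/(C\gamma c_2)\approx0.1$. Equation (3) has four regimes:

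(i) In a narrow tube, $\Phi\to1$. This is the usual law of hypercooling with a clamped normal fluid [1].

(ii) For $u\gg c_2$, the walls change $u$ only by a fraction of order $g\,(c_2/u)^3$.

(iii) For $u\ll c_2$, one finds $u=(F-L^2/C)/(\gamma+\gamma_R)$, where $\gamma_R$ vanishes for $R\to0$ and, in wide tubes,

$$\gamma_R=\frac{L^2}{s^2}\left(\frac{\eta_L}{2\lambda_{sq}}-A_0\,\frac{\eta}{R}+\dots\right),\qquad A_0\approx1.0. \tag{4}$$

($\eta$, $\eta_L$: shear and longitudinal viscosity; $\lambda_{sq}$: decay length of the sq-mode [3].) The last term has the form of the wall resistance in Ref. [5], but a definite size and the opposite sign.

(iv) For $u\approx c_2$, the interface keeps pace with the second sound it emits. The heat accumulates until viscosity and heat conduction remove it, and $\Phi$ grows without bound with $R$.

Several of the tools used are known. The solution in the tube is of the type that Kirchhoff found for sound, and that was later extended to helium II [6]. The exponential weight leading to the upper bound in Eq. (8) is taken from the theory of forced curvature flow [7]. That a flexible front moves with its leading point is Zel'dovich's principle for flames [8]. Surface tension was included for free B-phase bubbles in Ref. [9], and an obstruction by heating near the sound velocity is known for cosmological bubbles [10]. What is new here is their consequence for the confined A–B interface, Eqs. (2)–(4) and (21)–(24).

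**Theory**. – We consider an infinitely long, thermally insulated cylinder. The interface is at $x=ut+h$, where $h$ is a function on the cross section, and its normal $\mathbf n=(n_x,\mathbf n_\perp)$ points into the A phase. Far ahead, the liquid is at rest at $T_i$. We neglect compressibility, thermal expansion, anisotropy, and the difference between the bulk coefficients of the two phases. With $\theta=T-T_i$ and $\mathbf v\equiv\mathbf v_n$, the linearized equations [11] are

$$\rho_n\partial_t(\mathbf v-\mathbf v_s)+s\nabla\theta=\eta_L\nabla(\nabla\!\cdot\!\mathbf v)-\eta\,\nabla\!\times\!\nabla\!\times\!\mathbf v+X\mathbf n\,\delta_\Sigma, \tag{5a}$$

$$C\partial_t\theta+s\nabla\!\cdot\!\mathbf v=\chi\nabla^2\theta+Lu\,n_x\delta_\Sigma, \tag{5b}$$

$$\nabla\!\cdot\!(\rho_n\mathbf v+\rho_s\mathbf v_s)=0,\qquad\nabla\!\times\!\mathbf v_s=0. \tag{5c}$$

The first is the momentum balance minus $\rho$ times the superfluid equation of motion. The surface delta function is $\delta_\Sigma$, the heat conductance is $\chi T$, and $\eta_L=\frac43\eta+\zeta_2-\rho(\zeta_1+\zeta_4)+\rho^2\zeta_3\ge\eta$. At the wall, $\mathbf v=0$ and $v_{s,r}=\partial_r\theta=0$. We use the abbreviations

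$$M=\frac{\rho\rho_n}{\rho_s},\quad c_2^2=\frac{s^2}{CM},\quad\lambda_T=\frac{\chi}{2c_2C},\quad\lambda_w=\frac{\eta_L}{2c_2M},$$

together with $\lambda_{sq}=2(\lambda_T\lambda_w)^{1/2}$ and $\Lambda=\lambda_T+\lambda_w$. The fields $\theta$ and $\mathbf v$ are taken to be continuous across the interface [12]. The friction $X$, whose reaction appears in Eq. (5a), balances the local driving force and the Laplace pressure:

$$X\equiv\gamma\,(un_x-\mathbf v\!\cdot\!\mathbf n)=F-L\theta-\alpha\,\nabla\!\cdot\!\mathbf n_\perp. \tag{6}$$

We begin with the drag, for which no expansion is needed. Put $V=\mathbf v\cdot\mathbf n+(F-L\theta)/\gamma$, evaluated on the actual interface, and $d=\alpha/\gamma$. Equation (6) then reads $V=un_x+d\,\nabla\cdot\mathbf n_\perp$. The wall pulls the rim backward with a force $f=\alpha n_r$ per unit length. We assume only $f\ge0$; the choice $f=\Gamma\rho u/2$ corresponds to Eq. (1). Multiply by any weight $w\ge0$ and integrate by parts over the cross section. Since $|\mathbf n|=1$,

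$$\int Vw-\frac1\gamma\oint fw=\int\big(un_xw-d\,\mathbf n_\perp\!\cdot\!\nabla w\big)\le\int\sqrt{u^2w^2+d^2|\nabla w|^2}. \tag{7}$$

Three choices of $w$ give all we need.

(a) For $w=e^{uh/d}$, the vector $(uw,-d\nabla w)$ is parallel to $\mathbf n\propto(1,-\nabla h)$. Equality then holds in Eq. (7), so $\int Vw\ge u\int w$, and $u\le\max V$.

(b) Take any disc of radius $R'$ within the cross section. Let $w=\psi^2$, where $\psi=J_0(j_0r'/R')$ on the disc, $r'$ being the distance from its centre, and $\psi=0$ outside. The wall term drops out. Using the Schwarz inequality and $\int|\nabla\psi|^2=(j_0/R')^2\int\psi^2$, the right side of Eq. (7) is at most $(u^2+4d^2j_0^2/R'^2)^{1/2}\int\psi^2$. As $2d=ur_c$, we obtain together with (a)

$$\frac{\min_{\rm disc}V}{\sqrt{1+j_0^2r_c^2/R'^2}}\le u\le\max V. \tag{8}$$

For uniform $V$ and $R'=R$, this gives Eq. (2). The lower bound uses the interface only above the disc. It therefore holds even if the contact line falls behind and leaves an A-phase film on the wall. If $V$ varies on a scale much larger than $r_c$, we choose a disc at its maximum, with $R'$ between the two scales. Then $u=\max V$, up to terms that vanish with $r_c$.

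(c) For $w=1$, we obtain $\gamma u\langle n_x\rangle=\gamma\langle V\rangle-2\langle f\rangle/R$, where the brackets denote averages. If one sets $n_x=1$, this is the force balance behind Eq. (1). But $f\le\alpha$, so the pressure jump never exceeds $2\alpha/R$. With (a), it also follows for $\langle V\rangle>0$ that

$$\langle1-n_x\rangle\le1-\frac{\langle V\rangle}{\max V}+\frac{r_c}{R}. \tag{9}$$

It remains to calculate $V$, and here we use two small parameters. Measure $\theta$ in units of $L/C$ and $\mathbf v$ in units of $c_2L/s$. The force in Eq. (5a) then has the strength $(u/c_2)L/(sg)$. In $V/c_2$, the flow enters with the factor $L/s$ and the temperature with the factor $g$. In the limit $L/s\to0$ at fixed $g$, both the force and $\mathbf v\cdot\mathbf n$ drop out, and so does the frictional heat already omitted from Eq. (5b). Hence $V=F/\gamma-gc_2\Phi$, with $\Phi=C\theta/L$.

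For small $g$, the relative variation of $V$ over the cross section is $O(g)$. (This is also true for $u\to0$, where $\Phi-1\propto u$.) By Eq. (9), the typical slope of the interface is then $O(g^{1/2})$. Moreover, the entropy source per projected area is $Q=Lu$ for any shape. To leading order, $\Phi$ may thus be calculated for a plane source, and $u=\max V$ becomes Eq. (3).

The problem of the plane source can be solved exactly. We decompose all fields into waves $e^{iq(x-ut)}$ and put $\omega=qu$. Let $k_0=0<k_1<\dots$ be the roots of $J_1(kR)=0$, let $K_m^2=q^2+k_m^2$, and define

$$\begin{aligned}a_m&=\chi K_m^2-i\omega C,& z_m&=\eta_LK_m^2-i\omega M,\\ z_m^\perp&=\eta K_m^2-i\omega\rho_n,& D_m&=a_mz_m+s^2K_m^2.\end{aligned} \tag{10}$$

Consider the scalar $\varphi_m=J_0(k_mr)e^{iqx}$ and the divergence-free vector

$$\mathbf t_m=\big[k_m^2J_0(k_mr)\,\mathbf e_x-iqk_mJ_1(k_mr)\,\mathbf e_r\big]e^{iqx}.$$

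They satisfy $\varphi_m\mathbf e_x=(\mathbf t_m-iq\nabla\varphi_m)/K_m^2$. The fields $\nabla\varphi_m$ and $\mathbf t_m$ have neither a radial component nor a shear stress at the wall.

By Eq. (5c), a flow $\mathbf v\propto\mathbf t_m$ has $\mathbf v_s=0$, so its inertia is $\rho_n$. A flow $\mathbf v\propto\nabla\varphi_m$ has $\mathbf v_s=-\rho_n\mathbf v/\rho_s$, so its inertia is $M$. Now apply the force density $\varphi_m\mathbf e_x$. The transverse response is $\mathbf t_m/(K_m^2z_m^\perp)$. For the longitudinal one, $\mathbf v=\hat v\nabla\varphi_m$ and $\theta=\hat\theta\varphi_m$, Eqs. (5a,b) give $z_m\hat v+s\hat\theta=-iq/K_m^2$ and $a_m\hat\theta=sK_m^2\hat v$. Altogether,

$$\theta=-\frac{iqs}{D_m}\varphi_m,\qquad v_x=G_m\varphi_m,\qquad G_m=\frac{k_m^2}{K_m^2z_m^\perp}+\frac{q^2a_m}{K_m^2D_m}. \tag{11}$$

These modes obey all wall conditions except $v_x=0$. To enforce it, we represent the shear stress of the wall by an axial force layer of unknown strength $W$,

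$$-\tfrac12RW\,\delta(r-R)=-W\sum_{m\ge0}J_0(k_mr)/J_0(k_mR).$$

The source $Q$ acts only on the component $m=0$, which is the cross-sectional average:

$$a_0\bar\theta+iqs\bar v=Q,\qquad z_0\bar v+iqs\bar\theta=-W.$$

The no-slip condition is $\bar v-W\sum_{m\ge1}G_m=0$, or

$$W=b(q)\,\bar v,\qquad b^{-1}=\sum_{m\ge1}G_m. \tag{12}$$

Solving for $\bar\theta$ and $\bar v$, and adding the components $m\ge1$ from Eq. (11), we find

$$\theta(q,r)=Q\,\frac{z_0+b+q^2s^2b\,[E(r)-1/D_0]}{D_0+a_0b}=\frac{Q}{D_0}\left[z_0+\frac{q^2s^2E(r)}{Y}\right], \tag{13}$$

$$E(r)=\sum_{m\ge0}\frac{J_0(k_mr)}{J_0(k_mR)\,D_m},\qquad Y=\sum_{m\ge0}G_m.$$

The temperature on the interface is therefore

$$\Phi(r)=\frac CL\int\frac{dq}{2\pi}\,\theta(q,r). \tag{14}$$

The path passes just above the pole $\theta\approx iQ/(quC)$ at $q=0$, so that $\theta$ vanishes far ahead and equals $L/C$ far behind.

There is no other singularity on the real axis. Indeed, ${\rm Re}\,z_m^\perp=\eta K_m^2$ and ${\rm Re}\,(D_m/a_m)\ge\eta_LK_m^2$. Hence $D_m\ne0$, ${\rm Re}\,G_m>0$ and $Y\ne0$ for $q\ne0$, including at $u=c_2$. The same inequalities give $|G_m|\le1/(\eta K_m^2)$. With Rayleigh's sum $\sum_{m\ge1}k_m^{-2}=R^2/8$, this implies $|b|\ge8\eta/R^2$.

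All sums can be reduced by partial fractions to

$$S(r;\kappa)\equiv\sum_{m\ge0}\frac{J_0(k_mr)}{J_0(k_mR)(k_m^2+\kappa^2)}=\frac{R\,I_0(\kappa r)}{2\kappa I_1(\kappa R)}, \tag{15}$$

which is the solution of $\nabla^2S=\kappa^2S$ with $\partial_rS=R/2$ at the wall. In particular, with $y=qR$,

$$\sum_{m\ge1}\frac{k_m^2}{K_m^4}=\frac{\partial[q^2S(R;q)]}{\partial q^2}=\frac{R^2}{\hat b(y)},\qquad\hat b=\frac{4I_1^2}{I_1^2-I_0I_2}=8+\frac23y^2+\dots \tag{16}$$

For $|q|R\ll1$ and $|\omega|\rho_nR^2\ll\eta$, Eq. (12) reduces to $b=8\eta/R^2$. If the bulk dissipation is also dropped, $D_0+a_0b$ vanishes at $1/(iq)=-M(c_2^2-u^2)/(ub)$. This is the decay length of second sound found in Ref. [5], whose averaged equations are thus the long-wave limit of Eq. (13). The temperature on the interface, however, also involves $qR\gtrsim1$. We now evaluate it in the four regimes.

(i) For $R\to0$ at fixed $u$, we have $b\to\infty$ and $E\to1/D_0$, so $\theta\to Q/a_0$. The integral is elementary,

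$$\int\frac{dq}{2\pi}\,\frac{Q}{q(\chi q-iuC)}=\frac LC,$$

and $\Phi=1$. Note that its value does not depend on $\chi$.

(ii) For $u\gg c_2$, measure lengths in units of $\chi/(uC)$, and $\mathbf v$ in units of $sL/(CMu)$. The only term through which the flow acts on $\theta$, namely $s\nabla\cdot\mathbf v$, then carries the factor $c_2^2/u^2$. Without it we are back at $\theta=Q/a_0$. So $\Phi=1+O(c_2^2/u^2)$, and Eq. (3) gives the estimate stated in the introduction. As a check, set $b=0$. For $u>c_2$, only the pole at $q=0$ then lies below the path, and $\Phi=u^2/(u^2-c_2^2)$.

(iii) For $u\to0$ at fixed $R$, we may set $\omega=0$ except in the range $|q|=O(u)$. Then $D_m=s^2K_m^2(1+\lambda_{sq}^2K_m^2)$. With $\kappa^2=q^2+\lambda_{sq}^{-2}$, Eqs. (13), (15) and (16) yield

$$\theta=\frac{Q}{s^2}H(q,r),\qquad H=\frac{\eta_L+[S(r;q)-S(r;\kappa)]/Y(q)}{1+\lambda_{sq}^2q^2}, \tag{17}$$

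$$Y(q)=\frac{R^2}{\eta\,\hat b(qR)}+\frac{q^2\lambda_{sq}^2}{\eta_L}\,[S(R;q)-S(R;\kappa)]>0.$$

In the excluded range, $\theta\approx Q/[q(\chi_eq-iuC)]$, where $\chi_e=s^2Y(0)=\chi+s^2R^2/8\eta$. We subtract this function, whose integral is $L/C$ by (i). The remainder is regular and proportional to $u$.

The radial derivative of $S(r;q)-S(r;\kappa)$ is

$$\frac R2\left[\frac{I_1(qr)}{I_1(qR)}-\frac{I_1(\kappa r)}{I_1(\kappa R)}\right]\ge0,$$

because $yI_1'(y)/I_1(y)$ increases with $y$. The axis is therefore the coldest point, and it leads. For every $R$, Eq. (3) becomes $(\gamma+\gamma_R)u=F-L^2/C$, with

$$\gamma_R=\frac{L^2}{\pi s^2}\int_0^\infty dq\left[H(q,0)-\frac1{q^2Y(0)}\right]. \tag{18}$$

For $R\gg\lambda_{sq}$, the term $\eta_L$ in $H$ integrates to $\eta_L/2\lambda_{sq}$. The rest comes from $q\sim1/R$, where $S(0;\kappa)$ and the second term of $Y$ are negligible. This gives Eq. (4), with

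$$A_0=\frac1\pi\int_0^\infty dy\left[\frac8{y^2}-\frac{2I_1}{y\,(I_1^2-I_0I_2)}\right]. \tag{19}$$

The integrand is positive. To see this, use $I_1^2-I_0I_2=2y^{-2}\int_0^y y'I_1^2(y')\,dy'$. The coefficients of $y^{2n+2}$ in $4(I_1^2-I_0I_2)$ and in $yI_1$ then have the ratio $2\binom{2n+2}{n+1}/(n+2)^2=1,\frac43,\frac52,\dots$, which increases with $n$. At $y=0,2,4,6,8$ the integrand is $0.333,\ 0.342,\ 0.285,\ 0.189,\ 0.120$, and beyond it is close to $8/y^2$. Simpson's rule gives $A_0\approx1.0$.

(iv) Near $c_2$, we take $R\gg\Lambda$ and write Eq. (10) as

$$D_m/s^2=k_m^2+q^2(1-u^2/c_2^2)-2i\Lambda(u/c_2)\,qK_m^2+\lambda_{sq}^2K_m^4. \tag{20}$$

There are two ranges, depending on whether vorticity has time to diffuse across the tube.

It does for $\Lambda\ll R\ll\Lambda\rho/\rho_s$, a range that widens as $\rho_s/\rho$ becomes small. Put $q=y/R$ and $1-u^2/c_2^2=2\Lambda\nu/R$. Then $z_m^\perp\approx\eta K_m^2$. The second term of $G_m$, $m\ge1$, is smaller than the first by a factor of order $\Lambda/R$, so $b=\eta\hat b(y)/R^2$. In the first form of Eq. (13), the numerator is $-i\omega M$, up to terms of the same relative order. Hence

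$$\theta=\frac{L}{C}\,\frac1{iq(1-u^2/c_2^2)+2\Lambda q^2+b/(Mc_2)},$$

which is independent of $r$. With $\beta=\eta\lambda_w/(\eta_L\Lambda)$ and $P(y)=y^2+\beta\hat b(y)$, the line shape is

$$\Phi=\frac{R}{2\Lambda}\,\phi(\nu),\qquad\phi(\nu)=\frac1\pi\int_0^\infty\frac{P\,dy}{P^2+\nu^2y^2}. \tag{21}$$

The function $\phi$ is even and decreases with $|\nu|$. The resonance thus has a height $\propto R$ and a width $\propto1/R$. Inserted into Eq. (3), it gives

$$\frac{F}{\gamma c_2}-1=-\frac{\Lambda}{R}\,\nu+\frac{gR}{2\Lambda}\,\phi(\nu).$$

The right side ceases to be monotonic for

$$R>R_*=\Lambda\,\big(2/g\max|\phi'|\big)^{1/2}, \tag{22}$$

where the denominator is the product of $g$ and $\max|\phi'|$. An interval of initial temperatures then has at least three stationary velocities. The plane source remains a consistent approximation at $R\sim R_*$. For $g\to0$ with $\rho_s/\rho\ll g^{1/2}$, one has $g\Phi\sim g^{1/2}$, so the slopes tend to zero, while the axial scale of $\theta$ is $R$.

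In still wider tubes, the vorticity is confined to a boundary layer. At $u=c_2$, the integral (14) is then dominated by $q\sim(\Lambda R^2)^{-1/3}$. On this scale $D_m\approx s^2(k_m^2+\kappa^2)$, now with $\kappa^2=-2i\Lambda q^3$. Furthermore $a_m\approx-i\omega C$ and $z_0\approx-i\omega M$. The longitudinal part of $Y$ comes from $k_m\sim1/R\ll q$, and the transverse part from $k_m^2\sim|\omega|\rho_n/\eta\gg q^2$. By Eq. (15),

$$s^2E=S(r;\kappa),\qquad Y=-\frac{i\omega C}{s^2}\,S(R;\kappa)+\frac{R}{2\sqrt{-i\omega\rho_n\eta}}.$$

With $N=\beta\rho_s/\rho$ and $\arg\kappa=-\pi/4$, the second form of Eq. (13) becomes, for $q>0$,

$$\theta=\frac{L}{2C\Lambda q^2}\left[1-\frac{I_0(\kappa r)}{I_0(\kappa R)+iN^{-1/2}I_1(\kappa R)}\right]. \tag{23}$$

Negative $q$ gives the complex conjugate. The ranges $q\sim1/\Lambda$ and $q\lesssim\Lambda/R^2$, where Eq. (23) fails, contribute only $O(1)$ to $\Phi$.

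By Eq. (15), $I_0(\kappa R)/I_1(\kappa R)=(2/R)\sum_m(\kappa+k_m^2/\kappa)^{-1}$ has a positive real part for ${\rm Re}\,\kappa>0$. The denominator in Eq. (23) therefore has no zero there. The integrand behaves as $q^{-1/2}$ at the origin and as $q^{-2}$ at infinity, so the path may be rotated to $\arg q=\pi/6$, where $y=\kappa R$ is real. Taking the real part, with $\tau=I_1(y)/[N^{1/2}I_0(y)]$, we obtain

$$\Phi(r)=\left(\frac R{2\Lambda}\right)^{2/3}\frac1{3\pi}\int_0^\infty\frac{dy}{y^{5/3}}\left[\sqrt3-\frac{\sqrt3-\tau}{1+\tau^2}\,\frac{I_0(yr/R)}{I_0(y)}\right]. \tag{24}$$

The bracket is at least $\sqrt3\,\tau^2/(1+\tau^2)$ for every $r$. The minimum in Eq. (3) thus grows as $R^{2/3}$, wherever it is attained. For $N\ll1$, we may set $\tau=y/(2N^{1/2})$ and replace the last ratio by 1. This gives $\Phi=\frac13(2N)^{-1/3}(R/\Lambda)^{2/3}$. (In this last range, Eq. (3) requires $g\to0$ to be taken before $R\to\infty$.)

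**Summary**. – The growth law of the B phase in a tube is Eq. (3), with $\Phi$ from Eqs. (13) and (14). It covers all ratios $u/c_2$ and $R/\lambda_{sq}$, and it contains no wall parameter. The inequalities (8) are exact consequences of Eq. (6), and Eq. (13) is exact for a plane source. Their combination holds to leading order in $L/s$, $g$ and $r_c/R$.

For orders of magnitude at high pressure, we take $\lambda_T\approx\lambda_w\approx10^{-2}$ cm and a hypercooling threshold $L/(CT)\approx0.5\%$ from Ref. [5]. The growth coefficients quoted there correspond to $\gamma\approx10^{-2}\ {\rm g\,cm^{-2}s^{-1}}$. With $TL\approx0.6\ {\rm erg/cm^3}$ and $c_2$ of a few cm/s, one has $L/s\approx0.02$ and $g\approx0.1$. The thermal wall term may therefore have corrections of some tens of percent. A surface tension $\alpha\approx10^{-5}\ {\rm erg/cm^2}$ [13] gives $r_c\approx2\ \mu$m at $u=10$ cm/s.

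At low velocities, the resistance increases by $\gamma_\infty/\gamma=\frac12g(\lambda_w/\lambda_T)^{1/2}\approx5\%$ between narrow and wide tubes. At resonance, the two terms shown in Eq. (16) give $\phi\approx(\nu^2+15)^{-1/2}$ for $\beta=3/8$. The peak is then $\Phi\approx0.13\,R/\Lambda$, and $R_*\approx9\Lambda/g^{1/2}\approx0.6$ cm. In such a tube $u(T_i)$ should flatten near $c_2$ and then jump. We have not analysed the stability of the branches, and a difference between $c_2^A$ and $c_2^B$ would broaden or split the peak.

These results do not account for the trend reported in Refs. [4,5], where the wider tube is the faster one. The contact-line drag has that sign but is far too weak, and the thermal effects in Eqs. (4), (21) and (24) have the other sign. The cause must therefore lie outside the isotropic theory, or in a difference between the cells other than their radius. One candidate, which we have not examined, is the orbital texture, on whose orientation $\gamma$ depends [14].
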